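\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Sharp transmission eigenvalue-free regions]{The sharp constant in the transmission eigenvalue-free region in the degenerate isotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider isotropic media whose refraction indices agree on the boundary to a fixed finite order. We prove that the transmission eigenvalues satisfy $|\Im\lambda|\le(K+o(1))(\Re\lambda)^{1/3}$, where $K$ is given by the curvature of the boundary and the zeros of an integral of Airy functions. In every domain this constant is attained by generic indices. It vanishes exactly when the boundary is concave. For strictly concave boundaries we obtain a logarithmic eigenvalue-free region.
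\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper $\Omega$ is a bounded, connected domain in ${\bf R}^d$, $d\ge2$, with $C^\infty$ boundary $\Gamma$ and inner unit normal $\nu$. The refraction indices $n_1,n_2\in C^\infty(\overline\Omega)$ are strictly positive. The transmission eigenvalues are those $\lambda\ne0$, $\Re\lambda\ge0$, for which the system
\begin{equation}\label{ite}
\left\{\begin{array}{ll}
(\Delta+\lambda^2n_\ell)u_\ell=0&\mbox{in }\Omega,\quad \ell=1,2,\\
u_1=u_2,\quad\partial_\nu u_1=\partial_\nu u_2&\mbox{on }\Gamma
\end{array}\right.
\end{equation}
has a non-zero solution with $u_1,u_2\in H^2(\Omega)$. If $n_1-n_2$ vanishes nowhere on $\Gamma$, they lie in a horizontal strip \cite{V3}. We are concerned with the degenerate case: for some $j\ge1$, at every point of $\Gamma$,
\begin{equation}\label{deg}
\partial_\nu^k(n_1-n_2)=0\quad(0\le k\le j-1),\qquad\partial_\nu^j(n_1-n_2)\ne0.
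\end{equation}
The strip bound then fails \cite{CLM}. Lakshtanov and Vainberg \cite{LV} showed that the large eigenvalues lie in any sector around the positive axis. Vodev \cite{V4} proved that under (\ref{deg}) all eigenvalues satisfy
\begin{equation}\label{vod}
|\Im\lambda|\le C(\Re\lambda+1)^{1-\frac2{3j+2}}.
\end{equation}
He improved this in \cite{V5} by means of a parametrix for the Dirichlet-to-Neumann (DN) map which is valid for $|\Im\lambda|\ge|\lambda|^{1/3+\varepsilon}$. Our aim is to find the optimal region, including its constant, and the way it depends on the geometry.

Let $n_0=n_1|_\Gamma=n_2|_\Gamma$. The glancing region $\Sigma$ is the unit cosphere bundle of $\Gamma$ for the metric $n_0dx^2$. For $\varrho\in\Sigma$ let $k(\varrho)$ be the Euclidean normal curvature of $\Gamma$ in the direction dual to $\varrho$, so that $k=1$ for the unit ball. The normal curvature in the metric $n_\ell dx^2$ is
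$$\kappa_\ell(\varrho)=n_0^{-1/2}\left(k(\varrho)-\frac{\partial_\nu n_\ell}{2n_0}\right).$$
We call $\Gamma$ \emph{concave} if $\kappa_1,\kappa_2\le0$ on $\Sigma$, and \emph{strictly concave} if $\kappa_1,\kappa_2<0$ on $\Sigma$. For $a\in{\bf R}$ and $\Im\zeta>0$ let $v_a(t,\zeta)$ be the solution in $L^2(0,\infty)$ of $-v''+atv=\zeta v$, $v(0)=1$. Set
$$\cD(\zeta,\varrho)=\int_0^\infty t^jv_{2\kappa_1(\varrho)}(t,\zeta)\,v_{2\kappa_2(\varrho)}(t,\zeta)\,dt,$$
$$K=\frac12\sup\Big(\{0\}\cup\{\Im\zeta:\ \Im\zeta>0,\ \cD(\zeta,\varrho)=0\mbox{ for some }\varrho\in\Sigma\}\Big).$$

\begin{Theorem}\label{T1}
Assume (\ref{deg}). Then $K$ is finite, and for every $\varepsilon>0$ there is $C_\varepsilon>0$ such that the region
$$\left\{\lambda\in{\bf C}:\ \Re\lambda\ge0,\ |\Im\lambda|\ge(K+\varepsilon)(\Re\lambda)^{1/3}+C_\varepsilon\right\}$$
is free of transmission eigenvalues. We have $K=0$ if and only if $\Gamma$ is concave. If $j\ge2$, then $\kappa_1=\kappa_2$ and
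\begin{equation}\label{Kj}
K=2^{-1/3}\omega_j\Big(\max_\Sigma\max\{\kappa_1,0\}\Big)^{2/3},
\end{equation}
where $\omega_j>0$ is the largest imaginary part of a zero of the entire function $F_j(w)=\int_0^\infty t^j\Ai(t+w)^2dt$.
\end{Theorem}

The constant $K$ cannot be lowered, whatever the domain and the boundary values of the indices. Let $\mathcal M$ be the set of strictly positive functions in $C^\infty(\overline\Omega)$ which agree with $n_1$ to infinite order on $\Gamma$. It is a Baire space in the $C^\infty$ topology, and all pairs $(n,n_2)$, $n\in\mathcal M$, have the same $K$.

\begin{Theorem}\label{T2}
Assume (\ref{deg}) and that $\Gamma$ is not concave. Then for all $n$ in a dense $G_\delta$ subset of $\mathcal M$ the transmission eigenvalues of the pair $(n,n_2)$ satisfy
\begin{equation}\label{limsup}
\limsup_{|\lambda|\to\infty}\frac{|\Im\lambda|}{(\Re\lambda)^{1/3}}=K>0.
\end{equation}
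\end{Theorem}

A bounded domain always has a boundary point where $k>0$. Hence Theorem \ref{T2} applies to every domain when $n_2$ is constant. In the opposite geometry the free region is much larger.

\begin{Theorem}\label{T3}
Assume (\ref{deg}) and that $\Gamma$ is strictly concave. Then there is $C>0$ such that all transmission eigenvalues satisfy $|\Im\lambda|\le C\log(\Re\lambda+2)$.
\end{Theorem}

In Section 7 we show that (\ref{limsup}) fails for some analytic indices, so that genericity is needed, and that the logarithm in Theorem \ref{T3} is of optimal order. We do not determine the best constant in Theorem \ref{T3}. For boundaries which are concave but not strictly concave we prove only the bound $o(|\lambda|^{1/3})$.

No parametrix is used. In Sections 2 and 3 we show by energy estimates that eigenfunctions concentrate at distance $O(|\lambda|^{-2/3})$ from the glancing region. In Sections 4 and 5 we study $\cD$ and prove Theorems \ref{T1} and \ref{T3} by freezing the coefficients. Theorem \ref{T2} is proved in Section 6.

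Several ideas come from resonance theory. Cubic regions with a curvature constant, and complex scaling up to the boundary, appear for convex obstacles in \cite{BLR}, \cite{HL}, \cite{SZ}. Playing a quasimode against the maximum principle goes back to \cite{SV}, \cite{TZ}. Complex symmetry was used to control multiplicative perturbations in \cite{Sj}. For non-degenerate contrasts, strictly concave boundaries were studied in \cite{V2}.

\section{Reduction to a half-cylinder}

We write $\|\cdot\|$ for $L^2$ norms, and $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ for the Hermitian and bilinear products on $L^2(\Gamma)$. Let $(s,y)\in[0,3\delta]\times\Gamma$ be normal geodesic coordinates for the metric $n_2dx^2$, and write $n_2dx=J\,ds\,dy$. The operator $-J^{1/2}n_2^{-1}\Delta J^{-1/2}$ is real and symmetric for $ds\,dy$. Hence it equals $D_s^2+R(s)$, where $D_s=-i\partial_s$ and $R(s)$ is a real, symmetric, elliptic operator of order two on $\Gamma$, with principal symbol $r(s,y,\eta)$. Put $b_\ell=n_\ell/n_2$. Then $b_2=1$ and $b_1=1+s^jq(s,y)$, where $q_0=q(0,\cdot)$ has no zeros. Moreover, $\Sigma=\{r(0,\cdot)=1\}$ and
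\begin{equation}\label{curv}
\partial_s(r/b_\ell)|_{s=0}=2\kappa_\ell\quad\mbox{on }\Sigma.
\end{equation}

For $\lambda^2\notin{\bf R}$ let $u_\ell[f]$ solve the $\ell$-th equation in (\ref{ite}) with $J^{1/2}u_\ell[f]=f$ on $\Gamma$. Define the DN maps $\cN_\ell f=\partial_s(J^{1/2}u_\ell[f])|_\Gamma$ and set $T(\lambda)=\cN_1-\cN_2$. By Green's formula $T$ is symmetric for $(\cdot,\cdot)$, and
\begin{equation}\label{green}
(Tf,g)=\lambda^2\int_\Omega(n_1-n_2)u_1[f]u_2[g]\,dx.
\end{equation}
By (\ref{green}) and the calculus of Poisson operators, $T(\lambda)$ is a classical $\Psi$DO with principal symbol $j!\lambda^2q_0(2\sqrt{r(0,\cdot)})^{-j-1}$ (cf. \cite{LV}). Thus $T(\lambda):H^p\to H^{p+j+1}$ is a holomorphic Fredholm family of index zero. Its kernel consists of smooth functions, and is non-trivial exactly when $\lambda$ is an eigenvalue. By conjugation it suffices to consider $\Im\lambda>0$.

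We write $\lambda=\sqrt z/h$, where $0<h\ll1$, $|z-1|\le1/2$ and $\mu:=\Im z>0$. Let $\chi(s)$ be smooth and non-decreasing, equal to $s$ on $[0,\delta]$, and equal to a constant $\le2\delta$ for $s\ge2\delta$. Extend $q$ and the coefficients of $R$ almost analytically in $s$. On the half-cylinder $[0,\infty)\times\Gamma$ define
$$P_\ell=e^{-2i\theta}h^2D_s^2+h^2R(\hat s)-zb_\ell(\hat s),\qquad\hat s=e^{i\theta}\chi(s).$$
Here $\theta=0$, unless $\Gamma$ is strictly concave, in which case we allow $0\le\theta\le\theta_0$. We use the weight
$$\varphi(s)=h^{-1}\int_0^s(\mu+\theta\chi(s'))\,ds'.$$

\begin{lemma}\label{L21}
There are $\delta,\theta_0,c_1,\beta_0\in(0,1/10)$ and $C_1>0$ such that for $\mu\ge C_1h$, $0\le\beta\le\beta_0$ and $\tilde u=e^{\beta\varphi}u\in H^2$ we have
\begin{multline*}
c\int\left(\theta|h\partial_s\tilde u|^2+(\mu+\theta\chi)|\tilde u|^2\right)ds\,dy\\
\le C\|e^{\beta\varphi}P_\ell u\|\|\tilde u\|+h^2\Im\left((1-ic_1\mu)e^{-2i\theta}\langle\partial_su(0),u(0)\rangle\right).
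\end{multline*}
The Dirichlet problem for $P_\ell$ is uniquely solvable in $e^{-\beta\varphi}H^2$.
\end{lemma}

\begin{proof}
Let $p=b_\ell(\hat s)^{-1}(e^{-2i\theta}\xi^2+r(\hat s,y,\eta))$. For small $\delta,\theta_0$, the function $\Re p$ is comparable to $\xi^2+|\eta|^2$, and $-\Im p\ge c\theta(\xi^2+\chi|\eta|^2)$. The last inequality is trivial for $\theta=0$, and follows from (\ref{curv}) and strict concavity otherwise. With $\varpi=1+ic_1(\theta\chi-\mu)$ and $c_1$ small we get
\begin{align*}
-\Im(\varpi(p-z))&=-\Im p+\mu+c_1(\mu-\theta\chi)(\Re p-\Re z)\\
&\ge c\theta\xi^2+c(\mu+\theta\chi)(1+\xi^2+|\eta|^2).
\end{align*}
Multiply $P_\ell u$ by $\varpi b_\ell^{-1}e^{2\beta\varphi}\overline u$ and integrate by parts once. We obtain the boundary term and the quadratic form in $\tilde u$ with symbol $\varpi(p-z)$, up to an integrand of size
$$O\big(h+\beta(\mu+\theta\chi)\big)\left(|\tilde u|^2+|h\nabla\tilde u|^2\right).$$
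This error is absorbed if $C_1$ is large and $\beta_0$ is small. The form is coercive on $H_0^1$, which gives the solvability.
\end{proof}

From now on $\mu\ge C_1h$. If $P_\ell u=0$ and $u(0)=f$, we put $\cN_\ell^\theta f=e^{-i\theta}\partial_su(0)$.

\begin{lemma}\label{L22}
For all $k$ and $N$ we have
$$\|\cN_\ell-\cN_\ell^\theta\|_{H^2(\Gamma)\to H^k(\Gamma)}\le C_{k,N}h^N+h^{-C_k}e^{-c\mu/h}.$$
\end{lemma}

\begin{proof}
Let $f$ be smooth with $\|f\|_{H^2}=1$. Subtract from $u$ an extension of $f$ supported in $s\le h$. Lemma \ref{L21} then gives $\|e^{\beta_0\varphi}u\|\le h^{-C}$. Interior estimates on balls of radius $\min(s,h)/2$ yield
\begin{equation}\label{int}
\left\|\min(s,1)^{|\alpha|}e^{\beta_0\varphi}\partial^\alpha u\right\|\le h^{-C_\alpha}.
\end{equation}
If $\theta=0$, cut $J^{-1/2}u$ off in $\delta/2\le s\le\delta$. The result solves the equation in $\Omega$ with an error $O(h^{-C_k}e^{-c\mu/h})$ in $H^k$. The Dirichlet resolvent in $\Omega$ is $O(h^{-C_k}):H^k\to H^{k+2}$, so the lemma follows for $\theta=0$.

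In general let $Y=\partial_\theta-is\partial_s$. This vector field commutes with $e^{-2i\theta}D_s^2$, and $Y\hat s=0$ for $s\le\delta$. Hence $[Y,P_\ell]$ is a second order operator with bounded coefficients, which for $s\le\delta$ are $O((\theta s)^\infty)$ together with their derivatives in $(s,y)$. For $s\le\delta$ we have $(\theta s)^{2N}\le(\theta s^2)^N\le C_Nh^Ne^{\beta_0\varphi}$. So (\ref{int}) bounds $P_\ell Yu=-[Y,P_\ell]u$ in $H^k$ by $h^{-C_k}(C_{k,N}h^N+e^{-c\mu/h})$. Since $Yu(0)=0$, Lemma \ref{L21} and elliptic regularity give a bound of the same form for
$$\partial_s(Yu)(0)=e^{i\theta}\partial_\theta\cN_\ell^\theta f.$$
It remains to integrate in $\theta$.
\end{proof}

\section{A priori estimates}

Put $\tau=h^{2/3}$, $t=s/\tau$ and $\gamma=\mu/\tau$. We treat two cases simultaneously:
\begin{itemize}
\item[(A)] $\theta=0$ and $\gamma\ge\gamma_0$, where $\gamma_0>0$ is arbitrary but fixed;
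\item[(B)] $\Gamma$ is strictly concave, $\theta=\theta_0$ and $\mu\ge C_1h$.
\end{itemize}
The constants in this section, and the required smallness of $h$, are independent of $z$. They depend on the indices only through finitely many derivatives and positive lower bounds for $n_\ell$ and $|q_0|$ (and for $-\kappa_\ell$ in case (B)).

Fix $C_0$ such that $R(0)+C_0\ge1$, and define commuting operators on $\Gamma$ by
$$\cH=(R(0)+C_0)^{1/2},\qquad E=(1+h^2\cH^2)^{1/2},\qquad Z=\tau^{-1}(z-h^2R(0)),$$
$$\sigma=e^{i\theta}(Z+i)^{1/2},\qquad\Lambda=|\sigma|.$$
We have $\Im Z=\gamma$, $\Lambda\ge1$ and $cE\le\Lambda\le Ch^{-1/3}E$. As a function of $\cH$, $\sigma$ has derivative of modulus $h^{1/3}h\cH/\Lambda\le Ch^{1/3}$. We introduce the norms
$$|f|_p=\|E\Lambda^{p+1/2}f\|,\qquad\|U\|_\beta=\|e^{\beta\varphi}U\|_{L^2(dt\,dy)}.$$
For $p\ge0$, the norm $|\cdot|_p$ is equivalent to that of $H^{p+3/2}(\Gamma)$ up to powers of $h$. Let $\mathcal X$ be the space of smooth $U$ all of whose derivatives have finite norms $\|\cdot\|_\beta$ for all $\beta<\beta_0$. It is preserved by $t$, $D_t$ and $\sigma$.

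Denote by ${\rm Diff}^m$ the operators $\sum_{|\alpha|\le m}a_\alpha(y)(hD_y)^\alpha$ with coefficients bounded in $C^\infty$ uniformly in all parameters. With $L=D_t-\sigma$ we can write
$$\cP_\ell:=e^{2i\theta}\tau^{-1}P_\ell=D_t^2-\sigma^2+V_\ell(t)=L(L+2\sigma)+V_\ell(t).$$
Here $V_\ell(0)=ie^{2i\theta}$ is a scalar and $\partial_t^kV_\ell\in{\rm Diff}^2$ for $k\ge1$. We drop $\ell$ when it plays no role.

\begin{lemma}\label{L31}
Let $A\in{\rm Diff}^m$ and let $\Psi$ be a Lipschitz function. For real $a,p$ and integer $k\ge0$,
$$\|E^a\Lambda^p(\ad_{\Psi(\cH)}^kA)f\|\le C\,{\rm Lip}(\Psi)^k\|E^{a+m}\Lambda^pf\|.$$
\end{lemma}

\begin{proof}
Let $\Pi_l={\bf 1}_{[l,l+1)}(\cH)$. Since $\cH$ is a classical first order $\Psi$DO, $(\ad_\cH^NA)E^{-m}$ is uniformly bounded for every $N$. On operators of the form $B=\Pi_lB\Pi_{l'}$ we have
$$\|\ad_\cH B\|\ge(|l-l'|-2)\|B\|,\qquad\|\ad_{\Psi(\cH)}B\|\le{\rm Lip}(\Psi)(|l-l'|+2)\|B\|.$$
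Hence $\|\Pi_l(\ad^k_{\Psi(\cH)}A)E^{-m}\Pi_{l'}\|\le C_N{\rm Lip}(\Psi)^k\langle l-l'\rangle^{-N}$ for all $N$. As functions of $\cH$, both $E$ and $\Lambda$ are $\ge1$ and uniformly Lipschitz. So conjugation by $E^a\Lambda^p$ costs a fixed power of $\langle l-l'\rangle$, and Schur's test applies.
\end{proof}

In both cases $h^{1/3}t\le C(1+\varphi)$; in case (B) use $\chi(s)\ge\min(s,\tau)$. We have $\ad_L=-i\partial_t-\ad_\sigma$, and $\ad_\sigma V(0)=0$. Therefore Lemma \ref{L31} gives, for $(p,k)\ne(0,0)$ and $\beta<\beta'$,
\begin{equation}\label{ad}
\|(\ad_\sigma^p\ad_L^kV)U\|_\beta\le C\|(1+h^{1/3}t)E^2U\|_\beta\le C\|E^2U\|_{\beta'}.
\end{equation}
It also shows that the operators $V^{[l]}=(\ad_L^lV)(0)$ satisfy
\begin{equation}\label{Vl}
|V^{[0]}f|_p=|f|_p,\qquad|V^{[l]}f|_p\le C|f|_{p+2}\quad(l\ge1).
\end{equation}

\begin{lemma}\label{L32}
For $U\in\mathcal X$ and $0\le\beta<\beta_0$ we have
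\begin{align}
\|E^2U\|_\beta&\le C\left(\|\cP U\|_\beta+|U(0)|_2\right),\label{D}\\
\|E^2U\|_\beta+|U(0)|_0&\le C\left(\|\cP U\|_\beta+|(D_t+\sigma)U(0)|_{-1}\right).\label{I}
\end{align}
\end{lemma}

\begin{proof}
Let $F=\cP U$. Lemma \ref{L21} gives
\begin{equation}\label{en}
c\|U\|_\beta^2\le C\|F\|_\beta\|U\|_\beta+\Im\left((1-ic_1\mu)e^{-2i\theta}\langle\partial_tU(0),U(0)\rangle\right).
\end{equation}
In case (B) we have used $\tau^{-1}\chi(\tau t)\ge\min(t,1)$ and the Poincar\'e inequality on $0\le t\le2$. The standard semi-classical $H^2$ estimate for the Dirichlet problem, applied to $e^{\beta\varphi}P_\ell e^{-\beta\varphi}$, reads in the variable $t$
\begin{equation}\label{reg}
\|E^2U\|_\beta\le C\left(\tau\|F\|_\beta+\|U\|_\beta+h^{1/6}\|E^{3/2}U(0)\|\right).
\end{equation}
This proves (\ref{D}) when $U(0)=0$. In general subtract $\psi(t)e^{-t\Lambda}U(0)$, where $\psi$ is a cut-off supported in $t\le1$, and note that there $\varphi\le\gamma^{1/2}t+1\le t\Lambda+1$.

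To prove (\ref{I}), put $G=(D_t+\sigma)U(0)$, so that $\partial_tU(0)=iG-i\sigma U(0)$. Let $\Pi_+={\bf 1}_{[0,\infty)}(\Re Z)$ and $\Pi_-=1-\Pi_+$. The operator $(1-ic_1\mu)e^{-2i\theta}\sigma$ has non-negative real part. On the range of $\Pi_+$ this real part is $\ge c\Lambda$, and $E\le C$. Thus (\ref{en}) yields
\begin{equation}\label{plus}
\|U\|_\beta^2+|\Pi_+U(0)|_0^2\le C\left(\|F\|_\beta^2+|G|_{-1}|U(0)|_0\right).
\end{equation}
On the range of $\Pi_-$ we have $\Im\sigma\ge\Lambda/2$. Since $(D_t+\sigma)LU=F-VU$,
$$\Pi_-LU(0)=-i\int_0^\infty e^{it\sigma}\Pi_-(F-VU)\,dt.$$
The Cauchy--Schwarz inequality on each eigenspace of $\cH$ gives
$$|\Pi_-LU(0)|_{-1}\le C\|\Lambda^{1/2}\Pi_-LU(0)\|\le C\|\langle t\rangle^{-1}(F-VU)\|\le C(\|F\|+\|E^2U\|).$$
As $2\sigma U(0)=G-LU(0)$, we obtain
$$|\Pi_-U(0)|_0\le C(|G|_{-1}+\|F\|+\|E^2U\|).$$
Combine this with (\ref{reg}) and (\ref{plus}), and absorb the term $h^{1/6}\|E^{3/2}U(0)\|\le Ch^{1/6}|U(0)|_0$.
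\end{proof}

We assign to a monomial $\cL=t^m\sigma^pL^k$ the degree $2m+p+2k/3$, and set
$$[U]_{N,\beta}=\sum_{\deg\cL\le N}\left(\|E^2\cL U\|_\beta+|(\cL U)(0)|_0\right),\qquad U_k=(L^kU)(0).$$
The essential point is that $L$ has degree smaller than one.

\begin{lemma}\label{L33}
For $U\in\mathcal X$ and $0\le\beta<\beta'<\beta_0$ we have
$$[U]_{N,\beta}\le C\left([\cP U]_{N,\beta'}+|U(0)|_{N+2}\right).$$
\end{lemma}

\begin{proof}
We use induction on $N\in\frac13{\bf N}$, for all $\beta<\beta'$ at once. Let $F=\cP U$ and let $\cL=t^m\sigma^pL^k$ have degree $N$. Then
$$\cP\cL U=\cL F-\left(2imt^{m-1}(L+\sigma)+m(m-1)t^{m-2}\right)\sigma^pL^kU+t^m[V,\sigma^pL^k]U.$$
By the Leibniz formula and (\ref{ad}), for $\beta<\beta''<\beta'$,
$$\|\cP\cL U\|_\beta\le\|\cL F\|_\beta+C[U]_{N-1/3,\beta''}.$$
If $m\ge1$, then $(\cL U)(0)=0$. If $m=k=0$, then $|(\cL U)(0)|_2=|U(0)|_{N+2}$. In both cases we apply (\ref{D}). If $m=0$ and $k\ge1$, then $(D_t+\sigma)\cL U=\sigma^pL^{k-1}(F-VU)$, and (\ref{Vl}) gives
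$$|(D_t+\sigma)\cL U(0)|_{-1}\le|F_{k-1}|_p+C|U_{k-1}|_p+C\sum_{i\le k-2}|U_i|_{p+1}.$$
The terms containing $U$ have degree at most $N-1/3$, and we apply (\ref{I}).
\end{proof}

We have $\cP_2-\cP_1=ze^{i(j+2)\theta}\tau^{j-1}t^jQ$, where $Q=(\chi(s)/s)^jq(\hat s)$ has bounded derivatives and $Q(0)=q_0$. Given $f\in C^\infty(\Gamma)$, define $v,W\in\mathcal X$ and the operator $S$ by
$$\cP_2v=0,\quad v(0)=f;\qquad\cP_1W=t^jQv,\quad W(0)=0;\qquad Sf=\partial_tW(0).$$
Then $\cN_1^\theta-\cN_2^\theta=ze^{i(j+1)\theta}\tau^{j-2}S$. Lemmas \ref{L31} and \ref{L33} give
\begin{equation}\label{vW}
[v]_{N,0}+[W]_{N,0}\le C|f|_{N+2j+2}.
\end{equation}
Fix $M=12j+20+d$ and $M_1=M+j+1$, and put $\widetilde S=z^{-1}e^{-i(j+1)\theta}\tau^{2-j}T$. By Lemma \ref{L22},
\begin{equation}\label{SS}
|(\widetilde S-S)f|_{M_1}\le\left(C_Nh^N+h^{-C}e^{-c\mu/h}\right)|f|_M.
\end{equation}
In case (A) the factor on the right is $O(h^\infty)$.

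\begin{prop}\label{P34}
In both cases, $|f|_M\le C(\|f\|+|Sf|_{M_1})$.
\end{prop}

\begin{proof}
Let $k_0=9j+15$. For integers $p\ge k_0$ set
$$B(p)=\sum_{k=0}^{k_0}\left(|v_k|_{p-k}+|W_k|_{p+j+2-k}\right).$$
By (\ref{vW}), $|v_k|_l+|W_k|_l\le C|f|_{l+2k/3+2j+2}$. Hence $B(p)\le C|f|_{p+3j+4}$, and the two terms with $k=k_0$ are bounded by $C|f|_{p-1}$.

Let $p>k_0$. Apply $L^k$, $0\le k\le k_0-2$, to the equations for $v$ and $W$, and put $t=0$. The operator $\ad_L^l(t^jQ)(0)$ vanishes for $l<j$, equals $(-i)^jj!q_0$ for $l=j$, and is bounded in every norm $|\cdot|_p$. So by (\ref{Vl}),
\begin{align}
|v_{k+2}+2\sigma v_{k+1}|_{p-k-2}&\le CB(p-1),\label{r1}\\
|W_{k+2}+2\sigma W_{k+1}-c_kq_0v_{k-j}|_{p+j-k}&\le CB(p-1).\label{r2}
\end{align}
Here $c_k=(-i)^jj!\binom kj$, and the term containing $c_k$ is absent for $k<j$.

Starting from $k_0$ and going down in (\ref{r1}), we get $|v_k|_{p-k}\le CB(p-1)$ for $k\ge1$. Going down in (\ref{r2}) then gives $|W_k|_{p+j+2-k}\le CB(p-1)$ for $k\ge j+2$. Next, $W_0=0$ and $W_1=-iSf$. Going up in (\ref{r2}) from $k=0$ to $k=j-1$, we bound $|W_k|_{p+j+2-k}$, $k\le j+1$, by $C(B(p-1)+|Sf|_{p+j+1})$. Finally, (\ref{r2}) with $k=j$ gives the same bound for $|q_0f|_p$, and hence for $|v_0|_p=|f|_p$. Thus
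$$B(p)\le C\left(B(p-1)+|Sf|_{p+j+1}\right).$$
Iterating $3j+5$ times from $p=M$, we obtain $|f|_M\le C(|f|_{M-1}+|Sf|_{M_1})$. Since $|f|_{M-1}\le\varepsilon|f|_M+C_\varepsilon\|f\|$, the proposition follows.
\end{proof}

\section{The model problem}

We take the facts on Airy functions from \cite[Chapter 9]{DLMF}. Let $m_a(\zeta)=\partial_tv_a(0,\zeta)$, so that $m_0=i\sqrt\zeta$. Put $\alpha=a^{1/3}$ if $a>0$, and $\alpha=e^{-i\pi/3}|a|^{1/3}$ if $a<0$. Then
$$v_a(t,\zeta)=\frac{\Ai(\alpha t-\alpha^{-2}\zeta)}{\Ai(-\alpha^{-2}\zeta)}=\exp\int_0^tm_a(\zeta-at')\,dt'.$$
The expansion of $\Ai'/\Ai$ away from the negative axis gives
\begin{equation}\label{ma}
m_a(\zeta)=i\sqrt\zeta+\frac a{4\zeta}+O(a^2|\zeta|^{-5/2}).
\end{equation}
This holds for $0\le\arg\zeta\le\pi$ if $a\le0$, and for $\varepsilon\le\arg\zeta\le\pi$ if $a>0$. Consequently $|v_a|\le Ce^{-c\sqrt t}$, locally uniformly in $a\in{\bf R}$ and $\Im\zeta>0$, and $\cD$ is continuous.

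If $a<0$, then $v_a$ decays exponentially on the rays $0<\arg t\le\pi/4$, locally uniformly up to $\Im\zeta=0$. So in the strictly concave case we may rotate the contour, and $\cD$ extends continuously to $\Im\zeta\ge0$.

\begin{prop}\label{P41}
Let $\varrho\in\Sigma$ and $a_\ell=2\kappa_\ell(\varrho)$. The function $\cD(\cdot,\varrho)$ has a zero in $\Im\zeta>0$ if and only if $\max(a_1,a_2)>0$. If $a_1,a_2<0$, it has no real zeros either.
\end{prop}

\begin{proof}
\emph{The case $j=1$.} Here $a_1-a_2=-q_0\ne0$, and Green's formula gives $(a_1-a_2)\cD=m_{a_2}-m_{a_1}$. By symmetry we may assume $a_1>a_2$.

Suppose first that $a_1\le0$. The Wronskian relation and the formula
$$\Ai(x)^2+\Bi(x)^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{xt-t^3/12}dt$$
show that, for real $\xi$ and $a\le0$,
$$\Im m_a(\xi)=\sqrt\pi\left(\int_0^\infty t^{-1/2}e^{-\xi t-a^2t^3/12}dt\right)^{-1}.$$
Thus $\Im(m_{a_2}-m_{a_1})$ is positive on the real axis. It tends to zero at infinity by (\ref{ma}). By the minimum principle it is positive for $\Im\zeta\ge0$. In particular, $\Im m_a>0$ there when $a<0$.

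Suppose now that $a_1>0$. For $a>0$ use $\Ai(-x)=\sum_\pm e^{\pm i\pi/3}\Ai(e^{\pm i\pi/3}x)$. When $\xi=\zeta^{3/2}$ satisfies $\Im\xi\to+\infty$ and $\arg\xi\to0$, this gives
$$\zeta m_a(\zeta)=i\xi+a/4-2\xi e^{4i\xi/(3a)}(1+o(1))+o(1).$$
Put $\xi=k+\frac{3i}4a_1\log k+w$, and let $k\to\infty$ in $\frac32\pi a_1{\bf N}$. Then $\zeta(m_{a_1}-m_{a_2})$ converges locally uniformly in $w$ to $(a_1-a_2)/4-2e^{4iw/(3a_1)}$. This function has zeros, and Hurwitz's theorem applies.

\emph{The case $j\ge2$.} Here $a_1=a_2=a$. If $a>0$, then
\begin{equation}\label{DF}
\cD=a^{-(j+1)/3}F_j(w)/\Ai(w)^2,\qquad w=-a^{-2/3}\zeta.
\end{equation}
The function $F_j$ is entire of order at most $3/2$, is positive on ${\bf R}$, and decays faster than any exponential at $+\infty$. By Hadamard's theorem it has zeros, and they come in non-real conjugate pairs. If $a=0$, then $\cD=j!(-2i\sqrt\zeta)^{-j-1}\ne0$.

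If $a<0$, we scale to $a=-1$ and use an argument of the type of Libera's lemma \cite{Li}. Put
$$G_{-1}(\zeta)=\Ai(e^{-i\pi/3}\zeta)^2,\qquad G_{-2}=-G_{-1}',$$
$$G_k(\zeta)=\frac1{k!}\int_0^{e^{i\pi/4}\infty}t^kG_{-1}(\zeta+t)\,dt\quad(k\ge0).$$
Then $G_k'=-G_{k-1}$ and $\cD=j!G_j/G_{-1}$. By (\ref{ma}) and dominated convergence, $G_k/G_{-1}\sim(-2i\sqrt\zeta)^{-k-1}$ as $\zeta\to\infty$ in $\Im\zeta\ge0$. Hence $p_k=G_k/G_{k-1}$ tends to zero at infinity.

We claim that $\Im p_k>0$ in $\Im\zeta\ge0$, which implies $G_k\ne0$ there. The claim holds for $p_{-1}=-1/(2m_{-1})$. Assume it for the indices smaller than $k$. Then $p_k$ is holomorphic near the closed half-plane and $p_k=(1+p_k')p_{k-1}$. If $\Im p_k$ takes a value $\le0$, its minimum is $\le0$ and is attained at a real point. At that point $\Im p_k'=0$ and $\Re p_k'\ge0$. So $\Im p_k=(1+p_k')\Im p_{k-1}>0$ there, a contradiction.
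\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}

Let $\varrho=(y_0,\eta_0)\in\Sigma$. Let $\zeta$ belong to a compact subset of $\{\Im\zeta>0\}$ in case (A), or of $\{\Im\zeta\ge0\}$ in case (B). Put $a_\ell=2\kappa_\ell(\varrho)$ and
$$Y_1=Z-\zeta,\qquad Y_2=h^2R'(0)-a_2,\qquad Y_3=q_0-q_0(y_0).$$
The principal symbols of $Y_2$ and $Y_3$ vanish at $\varrho$. Write ${\bf U}=\langle t\rangle^j(v,W)$.

\begin{lemma}\label{L51}
For every bounded operator $B$ on $L^2(\Gamma)$,
$$\left\|B\left(S-e^{-i(j+1)\theta}q_0(y_0)\cD(\zeta,\varrho)\right)f\right\|\le C\sum_{i=1}^3\|BY_i{\bf U}\|+C\|B\|(\tau+|z-1|)|f|_M.$$
\end{lemma}

\begin{proof}
Let $p_\ell=D_t^2+e^{3i\theta}a_\ell t-e^{2i\theta}\zeta$ and $\phi_\ell(t)=v_{a_\ell}(e^{i\theta}t,\zeta)$, so that $p_\ell\phi_\ell=0$. The problem $p_2\phi_3=t^j\phi_1$, $\phi_3(0)=0$, has a solution with $\|\phi_3\|\le C$. In case (A) this follows from self-adjointness. In case (B) it follows from
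$$-\Im\int e^{-2i\theta}(p_2\phi)\overline\phi\,dt\ge c\left(\|\phi'\|^2+\|t^{1/2}\phi\|^2\right),\qquad\phi(0)=0.$$
Green's formula gives $\phi_3'(0)=\int t^j\phi_1\phi_2\,dt=e^{-i(j+1)\theta}\cD$, as well as
$$Sf=\int\phi_1\,p_1W\,dt,\qquad\int t^j\phi_1v\,dt=\phi_3'(0)f+\int\phi_3\,p_2v\,dt.$$
Therefore
$$Sf-q_0(y_0)\phi_3'(0)f=\int\phi_1e_1\,dt+q_0(y_0)\int\phi_3e_2\,dt,$$
where $e_1=(p_1-\cP_1)W+t^j(Q-q_0(y_0))v$ and $e_2=(p_2-\cP_2)v$.

By Taylor's formula, $\cP_2-p_2=-e^{2i\theta}Y_1+e^{3i\theta}tY_2$ and $Q-q_0(y_0)=Y_3$, up to remainders. The same expression holds for $\cP_1-p_1$, with the extra term $-e^{3i\theta}tY_3$ if $j=1$. All remainders in $e_1,e_2$ lie in $(\tau+|z-1|)\langle t\rangle^{j+1}{\rm Diff}^2$, and are estimated by (\ref{vW}).
\end{proof}

\begin{prop}\label{P52}
Assume either (A) with $\gamma_0>2K$, or (B). If $h+|z-1|$ is small enough, then $|f|_M\le C|Sf|_{M_1}$ for all $f\in C^\infty(\Gamma)$.
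\end{prop}

\begin{proof}
Otherwise there are sequences $h\to0$, $z\to1$ and $f$ with $|f|_M=1$ and $|Sf|_{M_1}\to0$. By Proposition \ref{P34}, $\|f\|\ge c>0$. Let $X=\Re Z$. Since $\Lambda^2\ge\max(\gamma,|X|)$, we may assume that $\gamma\to\gamma_*<\infty$, and we can fix $\Xi$ such that $\|{\bf 1}_{[-\Xi,\Xi]}(X)f\|\ge c/2$. By the definition of $K$ in case (A), and by Proposition \ref{P41} in case (B),
$$|\cD(\xi+i\gamma_*,\varrho)|\ge c_0>0\quad\mbox{for }|\xi|\le\Xi,\ \varrho\in\Sigma.$$

Given $\varepsilon>0$, choose finitely many real functions $\psi_k\in C_0^\infty({\bf R})$ and $\chi_l\in C_0^\infty(T^*\Gamma)$, supported within distance $\varepsilon$ of points $\xi_k\in[-\Xi,\Xi]$ and $\varrho_l\in\Sigma$. We require $\sum\psi_k^2\le1$ and $\sum\chi_l^2\le1$, with equality on $[-\Xi,\Xi]$ and near $\Sigma$ respectively. Apply Lemma \ref{L51} at $(\xi_k+i\gamma_*,\varrho_l)$ with $B_{kl}=\psi_k(X)\Op(\chi_l)$, square and sum. We get
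\begin{equation}\label{sum}
\sum_{k,l}\|B_{kl}f\|^2\le C\sum_{k,l,i}\|B_{kl}Y_{i,kl}{\bf U}\|^2+o(1),
\end{equation}
with $C$ independent of $\varepsilon$.

The commutator $[X,\Op(\chi_l)]$ is $O(h/\tau)=O(h^{1/3})$. By the Fourier transform, so is $[\psi_k(X),\Op(\chi_l)]$. Also, $\psi_k(X)$ is spectrally localized where $h^2R(0)=1+o(1)$. Hence the left side of (\ref{sum}) equals $\sum_k\|\psi_k(X)f\|^2+o(1)\ge c^2/4+o(1)$.

On the right side, $\|{\bf U}\|\le C$ by (\ref{vW}). For $i=1$, commute $Y_1$ with $\Op(\chi_l)$ and use $|\xi-\xi_k|\le\varepsilon$ on ${\rm supp}\,\psi_k$. For $i=2,3$, sum first in $k$. What remains is bounded by the quadratic form of an $h$-$\Psi$DO with principal symbol $O(\varepsilon^2)$. So the right side is at most $C\varepsilon^2+o(1)$, a contradiction for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{L53}
Let $\cD(\zeta,\varrho)=0$, $\Im\zeta>0$, and $\theta=0$. There is $c_2>0$ such that for every small $h$ there exist $z_0=1+O(h^{1/2})$ with $\Im z_0=\tau\Im\zeta$, and $f$ with $\|f\|=1$, having the following properties at $z=z_0$. The function $f$ lies in the spectral subspace $|Z-\zeta|\le Ch^{1/12}$, and $|Sf|_{M_1}\le Ch^{c_2}$.
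\end{lemma}

\begin{proof}
Let $g$ be a normalized Gaussian coherent state centred at $\varrho$. Then $\|E^2g\|\le C$, and $(h^2\cH^2-1)g$, $Y_2g$, $Y_3g$ are $O(h^{1/2})$. Half of the spectral mass of $g$ lies in $|\cH-h^{-1}|\le Ch^{-1/2}$. Cover this interval by $O(h^{-1/4})$ intervals of length $h^{-1/4}$. For the centre $\xi_0$ of one of them, and a fixed cut-off $\psi$, the function $f_0=\psi(h^{1/4}(\cH-\xi_0))g$ has norm at least $ch^{1/8}$. By Lemma \ref{L31}, $Y_2f_0$ and $Y_3f_0$ are $O(h^{1/4})$. Take
$$f=f_0/\|f_0\|,\qquad z_0=h^2(\xi_0^2-C_0)+\tau\zeta.$$
Then $f$ has the stated localization, and $\|Y_if\|\le Ch^{1/12}$ for $i=1,2,3$.

All norms $|f|_p$ are bounded, and so are all $[v]_{N,0}$, $[W]_{N,0}$ and $|Sf|_p$. Call a quantity small if it is $O(h^c)$ for some $c>0$. By the Cauchy--Schwarz inequality, smallness in $L^2$ of any function below persists after multiplication by powers of $\langle t\rangle$ and $\Lambda$. In particular $|Y_if|_2$ is small.

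The commutators $[\cP_\ell,Y_i]$ and $[t^jQ,Y_i]$ lie in $h^{1/3}\langle t\rangle^j{\rm Diff}^3$. Thus $\cP_2Y_iv$ is small, and by (\ref{D}) so is $Y_iv$. Then $\cP_1Y_iW=t^jQY_iv+O(h^{1/3})$ is small and $Y_iW(0)=0$, so $Y_iW$ is small. By Lemma \ref{L51} with $B=1$, $\|Sf\|$ is small, and hence so is $|Sf|_{M_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\cD(\zeta,\varrho)=0$ and $\Im\zeta\ge\gamma_0$. Apply Proposition \ref{P34} to the function of Lemma \ref{L53} and let $h\to0$. This gives $|\zeta+i|\le C(\gamma_0)$. Hence $K$ is finite, and the supremum defining it is attained if $K>0$. Proposition \ref{P41} and (\ref{DF}) give the criterion for $K=0$ and formula (\ref{Kj}).

Let $\lambda$ be a large eigenvalue with $\Im\lambda>0$, and let $0\ne f\in\ker T(\lambda)$. Put $h=1/\Re\lambda$ and $z=h^2\lambda^2$. By (\ref{vod}), $h\to0$ and $z\to1$ as $|\lambda|\to\infty$. Moreover,
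$$\mu=2h\Im\lambda,\qquad\gamma=2\Im\lambda/(\Re\lambda)^{1/3}.$$
If $\gamma\ge2K+2\varepsilon$, then Proposition \ref{P52} and (\ref{SS}) give $|f|_M\le O(h^\infty)|f|_M$, which is impossible. The eigenvalues in a bounded set are excluded by the choice of $C_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Keep the same notation. If $2\Im\lambda\ge C_1$, we are in case (B). Proposition \ref{P52} and (\ref{SS}) give $1\le Ch+h^{-C}e^{-2c\Im\lambda}$, whence $\Im\lambda\le C\log(1/h)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

For $0<K'<K$ and $R_0\ge1$ put
$$\mathcal R=\left\{\lambda:\ \Re\lambda>R_0,\ \Im\lambda>K'(\Re\lambda)^{1/3}\right\}.$$
Let $\mathcal O\subset\mathcal M$ be the set of $n$ for which $(n,n_2)$ has an eigenvalue in $\mathcal R$. By Baire's theorem and Theorem \ref{T1}, it suffices to show that every such $\mathcal O$ is open and dense.

If $m$ is flat on $\Gamma$ and $u$ solves one of our equations, interior estimates give $\|mu\|_{H^k}\le C\|m\|_{C^k}\|u\|$. Hence $T(\lambda):H^2\to H^{j+3}$ depends continuously on $n\in\mathcal M$, locally uniformly in $\lambda\in\mathcal R$. This holomorphic Fredholm family is invertible somewhere. By the operator Rouch\'e theorem \cite{GS}, the points where it is not invertible persist under small perturbations. So $\mathcal O$ is open.

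Suppose that $\mathcal O$ is not dense. After renaming $n_1$, there are $k$ and $\delta_1>0$ such that
\begin{equation}\label{hyp}
n_1+m\notin\mathcal O\quad\mbox{for all real }m\in C_0^\infty(\Omega)\mbox{ with }\|m\|_{C^k}\le\delta_1.
\end{equation}
We work in case (A) with $\gamma_0=K'$, and put $M_2=M_1+2$.

\begin{prop}\label{P61}
Under (\ref{hyp}) there is $N$ such that $\|T(\lambda)^{-1}\|_{H^{M_2}\to L^2}\le h^{-N}$ for small $h$ and $\lambda=\sqrt z/h\in\mathcal R$.
\end{prop}

\begin{proof}
Denote by $T_m$ and $u^m[f]$ the objects associated with the index $n_1+m$. After increasing $k$ and decreasing $\delta_1$, Proposition \ref{P34} and (\ref{SS}) hold uniformly in $m$. They give
\begin{equation}\label{poly}
\|f\|_{H^M}\le h^{-N_1}\left(\|f\|+\|T_mf\|_{H^{M_2}}\right).
\end{equation}
By (\ref{hyp}), $T_m$ is invertible. The operator $G_m=\cH^{-M_2}T_m^{-1}\cH^{-M_2}$ is compact and symmetric for the bilinear product. Hence, by polarization,
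$$\Phi(m):=\|G_m\|=\max_{\|g\|=1}\Re(G_mg,g).$$
By (\ref{poly}) and interpolation, it suffices to bound $\Phi(0)$ by a power of $h^{-1}$. We may assume $\Phi(0)\ge1$. The idea is that a real perturbation can always increase $\Phi$ quickly.

\emph{Step 1.} Suppose that $\Phi(m)\ge1$ and let $g$ be a maximizer. Put $f=T_m^{-1}\cH^{-M_2}g$, so that $\|f\|\ge\Phi(m)$, and let $u=\lambda u^m[f]/\|f\|$. By (\ref{poly}), $\|u\|_{C^3(\overline\Omega)}\le h^{-N_2}$, where $N_2\ge2$ is independent of $m,h,z$. Also $\max|u|\ge c|\lambda|\ge2$. We claim that, with $\rho=h^{4N_2+5}$,
\begin{equation}\label{ball}
|\Re u^2|\ge\rho\quad\mbox{on some ball }B(x_0,2\rho)\subset\Omega.
\end{equation}

Write $e^{i\pi/4}u=\alpha_1+i\alpha_2$ with $\alpha_1,\alpha_2$ real, so that $\Re u^2=2\alpha_1\alpha_2$. On some ball in $\Omega$ of radius $h^{N_2+1}$, one of these functions, say $\alpha_1$, has modulus at least one. Let $\varepsilon_0$ be the supremum of $|\Re u^2|$ on this ball. Then $|\alpha_2|\le\varepsilon_0$ there. Second differences with step $h^{N_2+2}$ give $|\Delta\alpha_2|\le C(\varepsilon_0h^{-2N_2-4}+h^2)$ at the centre. On the other hand,
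$$\Delta\alpha_2+(\Re\lambda^2)(n_1+m)\alpha_2=-(\Im\lambda^2)(n_1+m)\alpha_1,\qquad\Im\lambda^2\ge1.$$
Hence $\varepsilon_0\ge ch^{2N_2+4}$. Since $|\nabla u^2|\le Ch^{-2N_2}$, (\ref{ball}) follows.

\emph{Step 2.} Fix a non-negative $\psi\in C_0^\infty(B(0,1))$ with integral one, and set $\psi_x=\psi((\cdot-x)/\rho)$. By (\ref{green}),
$$\frac d{d\varepsilon}(G_{m+\varepsilon\psi_{x_0}}g,g)\Big|_{\varepsilon=0}=-\|f\|^2\int_\Omega\psi_{x_0}u^2dx.$$
By (\ref{ball}), the real part has modulus at least $\rho^{d+1}\Phi(m)^2$. So, for a suitable sign and $\varepsilon\to0^+$,
\begin{equation}\label{desc}
\Phi(m\pm\varepsilon\psi_{x_0})^{-1}\le\Phi(m)^{-1}-\varepsilon\rho^{d+1}+o(\varepsilon).
\end{equation}

\emph{Step 3.} Consider the real measures $\omega$ on $\{x\in\Omega:{\rm dist}(x,\Gamma)\ge2\rho\}$ with total variation $\|\omega\|\le\rho^{k+1}$. They form a weak-$*$ compact set. The functions $m_\omega=\int\psi_x\,d\omega(x)$ satisfy $\|m_\omega\|_{C^k}\le C\rho<\delta_1$. The functional
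$$\Phi(m_\omega)^{-1}+\Phi(0)^{-1}\rho^{-k-1}\|\omega\|$$
is lower semi-continuous, so it has a minimizer $\omega$. Comparison with the zero measure shows that $\|\omega\|<\rho^{k+1}$ and $\Phi(m_\omega)\ge\Phi(0)\ge1$. Apply Steps 1 and 2 to $m_\omega$, and add to $\omega$ the mass $\pm\varepsilon$ at $x_0$. Minimality and (\ref{desc}) give $\rho^{d+1}\le\Phi(0)^{-1}\rho^{-k-1}$, that is, $\Phi(0)\le\rho^{-d-k-2}$.
\end{proof}

Now choose $(\zeta,\varrho)$ with $\cD(\zeta,\varrho)=0$ and $\Im\zeta=2K$. Take $z_0$ and $f$ from Lemma \ref{L53}, and put $g=\widetilde S(z_0)f$. At $z=z_0$ we have $|g|_{M_1}\le Ch^{c_2}$, and also $\|g\|_{H^{M_2}}\le h^{-C}$. Consider the rectangle
$$|\Re w|\le\log(1/h),\qquad-(K-K')\le\Im w\le1.$$
For small $h$ the points $z=z_0+\tau w$ correspond to $\lambda\in\mathcal R$, because
$$\Im\lambda/(\Re\lambda)^{1/3}=K+\tfrac12\Im w+o(1).$$
Thus $F(w)=\widetilde S(z_0+\tau w)^{-1}g$ is holomorphic there, and $F(0)=f$. By Proposition \ref{P61}, $\|F(w)\|\le h^{-N}$ for some $N$. Put
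$$\alpha=\frac{N+1}{K-K'},\qquad\delta_2=\min\left\{1,\frac{c_2}{2\alpha}\right\}.$$
On $\Im w=\delta_2$ we have $\gamma=2K+\delta_2$, so Proposition \ref{P52} and (\ref{SS}) apply. Since $\Lambda(z)^2\le(1+|w|)\Lambda(z_0)^2$, they give $\|F(w)\|\le C(1+|w|)^{M_1}h^{c_2}$ on this line.

Consider $e^{-w^2}h^{i\alpha w}F(w)$ on the part $\Im w\le\delta_2$ of the rectangle. It is $O(h^{c_2/2})$ on the upper side, $O(h)$ on the lower side, and $O(h^\infty)$ on the vertical sides. Its norm at $w=0$ equals one. This contradicts the maximum principle, so $\mathcal O$ is dense. \qed

\section{Two examples}

\begin{prop}
There are analytic indices on an annulus which satisfy (\ref{deg}) with $j=2$ and for which the upper limit in (\ref{limsup}) is strictly smaller than $K$.
\end{prop}

\begin{proof}
Write $x=e^{-\rho+i\phi}\in{\bf R}^2$, $0<\rho<1$, and let $n_\ell=|x|^{-2}(\alpha_0(\phi)+\alpha_\ell(\rho))$, where
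$$\alpha_0=2+\cos\phi,\qquad\alpha_2=-\rho(1-\rho),\qquad\alpha_1=\alpha_2+\alpha_2^2.$$
Then $2\kappa_\ell=\alpha_0^{-3/2}$ and $K=\omega_2/2$. Consider eigenvalues $\lambda\to\infty$ for which, with $h=1/\Re\lambda$, we have $\gamma\to\gamma_*\in(0,\infty)$. The solution space of (\ref{ite}) is finite dimensional, and is invariant under $\partial_\phi^2+\lambda^2\alpha_0$ and under $\rho\mapsto1-\rho$. So it contains a solution $u_\ell=U_\ell(\rho)\Theta(\phi)$, with $U_1,U_2$ of the same parity about $\rho=1/2$, such that
$$h^2\Theta''+(z\alpha_0-\tau\zeta)\Theta=0,\qquad h^2U_\ell''+(z\alpha_\ell+\tau\zeta)U_\ell=0$$
for some $\zeta\in{\bf C}$. Its boundary value satisfies $Zf=\zeta\alpha_0^{-1}f+O(h^{1/3})\|Ef\|$. By Proposition \ref{P34} and (\ref{SS}), $\zeta$ is bounded, and we may assume $\zeta\to\zeta_*$.

The function $\Theta$ is entire and periodic. In the Liouville variable $\int_0^\phi(\alpha_0-\tau\zeta/z)^{1/2}$ it has a complex period $I$, and its equation becomes $\widetilde\Theta''+(\lambda^2+O(1))\widetilde\Theta=0$ near the line $I{\bf R}$. Multiplying by the conjugate of $\widetilde\Theta$ and integrating over a period of this line gives $\Im(\lambda^2I^2)=O(1)$. We have $I=I_+-\frac12\tau\zeta I_-+O(\tau^2)$, where $I_\pm=\int_0^{2\pi}\alpha_0^{\pm1/2}d\phi$. Hence $\Im\zeta_*=\gamma_*I_+/I_-$, and $I_+>I_-$.

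On $0\le t=\rho/\tau\le1/(2\tau)$ we have $\partial_t^2U_\ell+(\tau^{-1}z\alpha_\ell+\zeta)U_\ell=0$, with a Dirichlet or Neumann condition at the right end. The potential is $O(\langle t\rangle)$ and its imaginary part is at least $\gamma_*/2$. The real part of the energy identity, taken with the extra factor $\langle t\rangle^{-1}$, controls $\langle t\rangle^{-1/2}\partial_tU_\ell$ by $U_\ell$. The imaginary part then yields $\|e^{c\sqrt{1+t}}U_\ell\|\le C|U_\ell(0)|$ for small $c$. Therefore $U_\ell/U_\ell(0)\to v_1(\cdot,\zeta_*)$ in $L^2(dt)$ with any polynomial weight. Green's formula gives $\int_0^{1/2}(\alpha_1-\alpha_2)U_1U_2\,d\rho=0$, and in the limit $F_2(-\zeta_*)=0$. So $\Im\zeta_*\le\omega_2$, and $\gamma_*/2\le KI_-/I_+<K$.
\end{proof}

\begin{prop}
Let $\Omega$ be the unit ball in ${\bf R}^3$, and let $n_1,n_2$ be radial indices satisfying (\ref{deg}). Put $l_\ell=\int_0^1\sqrt{n_\ell(r)}\,dr$, $r=|x|$, and assume $l_1<l_2$. Then there are eigenvalues $\lambda\to\infty$ with
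$$\Im\lambda=\frac j{2l_1}\log\Re\lambda+O(1).$$
\end{prop}

The boundary is strictly concave when $n_\ell'(1)<-2n_\ell(1)$, so the order in Theorem \ref{T3} is optimal.

\begin{proof}
Radial solutions have the form $U_\ell(r)/r$, where $U_\ell''+\lambda^2n_\ell U_\ell=0$ and $U_\ell(0)=0$. The Liouville--Green expansion \cite[Chapter 10]{O} gives, as $\Im\lambda\to+\infty$ and for every $N$,
$$\frac{U_\ell'(1)}{U_\ell(1)}=\sum_{k=-1}^Nc_{k,\ell}\lambda^{-k}-2i\lambda\sqrt{n_0}\,e^{2i\lambda l_\ell}(1+o(1))+O(|\lambda|^{-N-1}).$$
The coefficient $c_{k,\ell}$ is a universal function of the derivatives of $n_\ell$ at $r=1$ of order at most $k+1$. For $k\ge0$ it is affine in the highest one, with non-zero slope. By (\ref{deg}), the eigenvalue equation therefore takes the form
$$\lambda^je^{2i\lambda l_1}(1+o(1))=c+o(1),\qquad c\ne0.$$
Substitute $\lambda=\pi k/l_1+\frac{ij}{2l_1}\log k+w$, let the integer $k$ tend to infinity, and apply Hurwitz's theorem in $w$.
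\end{proof}

\end{document}
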